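\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Dipole spectrum and electron-electron interaction in non-parabolic quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the exact short-distance form of the wave function, we analyze
the dipole absorption of quantum dots for arbitrary electron number $N$, Coulomb
coupling and magnetic field. We prove the converse of the generalized Kohn
theorem: for $N\ge2$, a smoothly confined dot has finitely many dipole lines only
if it is exactly parabolic. For every non-parabolic analytic confinement with
polynomially bounded derivatives, the oscillator strength above the frequency
$\omega$ is asymptotic to $A\,\omega^{-(6+l+d/2)}$. Here $d=2,3$ is the dimension,
$l$ is the order to which the wave function vanishes when two electrons meet, and
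$A>0$ is given explicitly. This tail is absent without interaction. In weakly
coupled dots its amplitude follows the filling of the electronic shells and
already separates $N=2$ from $N=1$.
\end{abstract}
\maketitle

How much a far-infrared (FIR) spectrum can reveal about the forces between
confined electrons is one of the oldest questions in the physics of quantum dots.
For a parabolic dot the answer is nothing: light moves only the center of mass,
and a planar dot shows two lines whatever its electron number \cite{Kohn}.
Away from this limit the answer depends on the filling. In self-assembled InAs
dots, Fricke {\it et al.} \cite{Fricke} resolved the same two lines for $N=1$ and
2, and up to three branches of the upper mode for $3\le N\le6$. They could thus
tell dot ``Helium'' from dot ``Lithium''.

Such additional lines have been calculated for particular potentials and electron
numbers \cite{Pfannkuche,Wojs,Marlo} and observed in field-effect dots
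\cite{Krahne}. For the homogeneous electron gas, second-order perturbation theory
gives a power-law absorption at high frequency \cite{Glick,Holas,Nifosi}.
That Coulomb cusps produce power-law tails is also known from atomic
photoabsorption \cite{Rau}, and from the momentum distribution of jellium, where
the amplitude is the pair density at contact \cite{Hofmann}. The closest rigorous
result is due to Fournais {\it et al.} \cite{FLLS}. They showed for two electrons
that a non-constant, bounded, smooth one-body potential cannot preserve the
domains of all powers of the Hamiltonian. To our knowledge, none of these works
decides which dots have a finite dipole spectrum, or gives the strength of the
interaction-induced absorption at arbitrary coupling.

In this Letter we settle the first question, and answer the second exactly at high
frequency. The results hold for every $N\ge2$ and every bound state, with no
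expansion in the interaction or in the anharmonicity.

The dot is described in the effective-mass approximation ($\hbar=m^*=1$) by
\begin{equation}
H=\sum_{i=1}^N\Big[\tfrac12\pi_i^2+V(r_i)\Big]+W,\qquad
W=\sum_{i<j}w(r_i-r_j),\qquad w(x)=\frac g{|x|}.
\end{equation}
Here $r_i\in\mathbb R^d$ with $d=2$ or 3, $g>0$, and $\pi_i$ is the kinetic
momentum in a uniform field $B$, taken in the symmetric gauge. The potential $V$
is locally bounded and bounded below, and $H$ is defined by closing its quadratic
form on smooth functions of compact support. The spin Zeeman term does not affect
dipole transitions and is dropped. We write $z=(r_1,\dots,r_N)$, and spin sums are
implied. A bound state is a normalized antisymmetric solution of $H\psi=E\psi$
with $|z|^a\psi\in L^2$ for all $a\ge0$. This includes every isolated level of
finite degeneracy \cite{Agmon}.

Light polarized along the real unit vector $e$ couples to $X=\sum_ie\cdot r_i$.
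Let $\mu$ be the spectral measure of $h=H-E$ in the vector $X\psi$. The oscillator
strength above $\omega$ is
\begin{equation}
F(\omega)=2\int_{\omega'>\omega}\omega'\,d\mu(\omega'),
\end{equation}
which for discrete levels is
$\sum_{\omega_k>\omega}2\omega_k|\langle k|X|\psi\rangle|^2$. The deviation from
parabolicity is measured by the matrix
\begin{equation}
M_{ab}(r)=\partial_a\partial_b\,(e\cdot\nabla V)(r).
\end{equation}
We use pair coordinates $x=r_1-r_2$ and $y=(R,r_3,\dots,r_N)$, with
$R=(r_1+r_2)/2$, and call $y$ regular if its $N-1$ positions are distinct. As
shown below, $\psi$ begins at $x=0$ with a harmonic polynomial $Y(x;y)$ of some
finite degree $l$ in $x$. Our two results are the following.

(I) {\it Let $N\ge2$. If $V$ is smooth in some ball and $M\neq0$ there, then for
no bound state does $F$ decay faster than every power of $\omega$. In particular,
for smooth $V$ the dipole spectrum, summed over $d$ orthogonal polarizations,
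consists of finitely many lines if and only if $V$ is a polynomial of degree at
most two.}

(II) {\it Let $N\ge2$, and let $V$ be smooth and, with all its derivatives,
polynomially bounded. Then for every bound state}
\begin{gather}
\lim_{\omega\to\infty}\omega^{p}F(\omega)=A,\qquad p=6+l+\frac d2,\label{law}\\
A=\frac{N(N-1)}{2p\,(2\pi)^d}\int dy\oint_{|q|=1}|\hat S(q;y)|^2\,d\Omega_q .
\label{amp}
\end{gather}
{\it Here $\hat S=\int e^{-iq\cdot x}S\,d^dx$, and $S$ is given by
Eqs.~(\ref{S01}) and (\ref{S2}). The amplitude is positive unless
$M(R)Y(x;y)$ vanishes identically. It is therefore positive whenever $V$ is
analytic and $M\not\equiv0$.}

For $l=0$, Eq.~(\ref{amp}) involves only the density of coinciding pairs,
$C(R)=\langle\sum_{i<j}\delta(r_i-R)\delta(r_j-R)\rangle$:
\begin{align}
F(\omega)&\sim\frac{\pi g^2}{28\,\omega^{7}}
\int C\,\big[18\tr M^2-7(\tr M)^2\big]\,d^2R &&(d=2),\label{d2}\\
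F(\omega)&\sim\frac{16g^2}{225\,\omega^{15/2}}
\int C\,\big[32\tr M^2-9(\tr M)^2\big]\,d^3R &&(d=3).\label{d3}
\end{align}
Both brackets are positive for $M\ne0$, because $(\tr M)^2\le d\tr M^2$.

We begin with the wave function near the set $\Sigma$ on which two electrons
coincide. Following Ref.~\cite{HHS}, write $\psi=e^J\phi$. The exponent $J$ is a
sum of pair terms, each equal to $g|r_i-r_j|/(d-1)$ at short distance and smoothly
cut off. Since $\frac12\Delta J-W$ is bounded,
\begin{equation}
\Delta\phi=b\cdot\nabla\phi+c\,\phi \label{phi}
\end{equation}
with locally bounded $b$ and $c$. Elliptic regularity gives
$\phi\in C^1\cap H^2_{\rm loc}$, so $\psi$ is locally Lipschitz. By strong unique
continuation \cite{Aronszajn}, a nonzero solution of Eq.~(\ref{phi}) cannot vanish
to infinite order at a point.

Now let $y$ be regular and $V$ smooth near its positions. We adapt the method of
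Ref.~\cite{FHHS} to smooth potentials and magnetic fields. Substitute $x=x(\xi)$,
the complex square on $\mathbb R^2$ for $d=2$ or the Kustaanheimo-Stiefel map on
$\mathbb R^4$ for $d=3$. Both maps are quadratic, with $|x|=|\xi|^2$ and
$\Delta_\xi=4|\xi|^2\Delta_x$ on functions of $x$. Then
$\Psi(\xi,y)=\psi(x(\xi),y)$ satisfies
\begin{equation}
\big[(-i\nabla_\xi+\tilde a)^2+4|\xi|^2(H_y+\tilde V-E)+4g\big]\Psi=0,
\label{lift}
\end{equation}
where $\tilde a$ and $\tilde V$ are smooth and $H_y$ is the magnetic kinetic
energy of the coordinates $y$. The equation holds across $\xi=0$, since $\Psi$ is
Lipschitz and this set has codimension at least two.

Multiply $\Psi$ by $e^{i\vartheta}$, where $\vartheta$ is an auxiliary variable.
Each magnetic derivative $\partial+ia$ then acts as the real vector field
$\partial+a\partial_\vartheta$. After adding $-\partial_\vartheta^2-1$, which acts
as zero, Eq.~(\ref{lift}) is, up to sign, a sum of squares of real vector fields
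plus a smooth function. These fields and their commutators span all directions,
because $[\partial_{\xi_1},\xi_1\partial_y]=\partial_y$. By H\"ormander's theorem
\cite{Hormander}, every solution of such an equation is smooth.

The Taylor terms of $\Psi$ in $\xi$ are even and depend on $\xi$ only through $x$.
Hence $\psi$ has an asymptotic expansion $\sum_{j\ge0}\psi_j(x;y)$, with $\psi_j$
homogeneous of degree $j$ in $x$, which may be differentiated termwise for
$x\ne0$. By unique continuation the $\psi_j$ cannot all vanish on an open set of
$y$. We define $l$ as the lowest $j$ with $\psi_j\not\equiv0$.

Count a derivative $\partial_x$ as degree $-1$ and $\partial_y$ as degree 0. Then
$H=-\Delta_x+w$ up to terms of degree $\ge0$. The two lowest orders of $h\psi=0$
are $\Delta_x\psi_l=0$ and $\Delta_x\psi_{l+1}=w\psi_l$. Thus $\psi_l=Y$ is a
harmonic polynomial and, with $r=|x|$, we recover the cusp condition \cite{Kato}
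\begin{equation}
\psi_{l+1}=\frac{g\,rY}{2l+d-1}+\text{harmonic polynomial}.\label{cusp}
\end{equation}

Next we follow the dipole moment through its equation of motion. Let $D_0=X$,
$D_{j+1}=[H,D_j]$ and $u_j=D_j\psi$, so that $hu_j=u_{j+1}$ away from $\Sigma$.
With $\Pi=\sum_i\pi_i$ and $f=e\cdot\nabla V$,
\begin{gather}
D_1=-ie\cdot\Pi,\qquad D_2=\sum_if(r_i)+b_0\cdot\Pi,\qquad
D_3=-L+\text{smooth function},\nonumber\\
D_4=\sum_{i,a,b}M_{ab}(r_i)\,\partial_{ia}\partial_{ib}+(LW)
+\text{smooth first-order operator}.\label{D4}
\end{gather}
Here $L=\sum_i(\nabla f(r_i)+b_1)\cdot\nabla_i$, and the constant vectors
$b_0,b_1$ come from the Lorentz force. The interaction first appears in $D_4$.

All $D_j$ are symmetric under $x\to-x$, so their smooth parts contain only even
degrees. Writing $M=M(R)$, $t=\tr M$ and $m=x\cdot Mx/r^2$, we find
\begin{equation}
D_4=2\nabla_x\cdot M\nabla_x-\frac{gm}{r}+(\text{degree}\ge0).\label{D4loc}
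\end{equation}
In $[H,D_4]$ the term of degree $-4$ vanishes. The terms of degree $-3$ are
\begin{align*}
[w,\,2\nabla_x\cdot M\nabla_x]&=gr^{-3}\,[\,4Mx\cdot\nabla_x+2t-6m\,],\\
[\Delta_x,\,gm/r]&=gr^{-3}\,[\,4Mx\cdot\nabla_x-6m\,x\cdot\nabla_x+2t-3(d-1)m\,].
\end{align*}
The expansion of $u_5$ therefore starts in degree $l-3$, with the term $gT$, where
\begin{equation}
T=r^{-3}\,\big[\,8Mx\cdot\nabla_xY+4tY-3(2l+d+1)\,mY\,\big].\label{T}
\end{equation}

Put $n=4+\lfloor l/2\rfloor$ and $s=l+7-2n$, so that $s=-1$ for even $l$ and $s=0$
for odd $l$. The expansion of $u_n$ starts in degree $s$. By
Eqs.~(\ref{cusp}), (\ref{D4loc}) and (\ref{T}), its first term is
\begin{align}
S&=\frac gr\left[\frac{2(t-m)Y+4Mx\cdot\nabla_xY}{2l+d-1}-mY\right]
&&(l=0,1),\label{S01}\\
S&=g\,(-\Delta_x)^{n-5}\,T&&(l\ge2).\label{S2}
\end{align}
For $l=1$ we have omitted a term independent of $x$, which plays no role below.
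For $l=0,1$ the relation $hu_4=u_5$ gives $-\Delta_xS=gT$ at $x\ne0$.

The central fact is that $S$ cannot vanish if $M\neq0$ and $Y\ne0$. Suppose first
that $T=0$. By Eq.~(\ref{T}), $r^2$ divides $(x\cdot Mx)Y$. The same holds for the
real and imaginary parts of $Y$ separately. The polynomial $r^2$ is irreducible
over the reals and divides no nonzero harmonic polynomial. Hence $M$ is a scalar
$M_0\neq0$, and then $T=M_0(2l+d-3)Y/r^3$. This vanishes only for $d=3$, $l=0$,
and in that case Eq.~(\ref{S01}) gives $S=gM_0Y/r\ne0$.

In all other cases $T\ne0$, which settles $l=0,1$. Moreover, $T$ is a sum of terms
$r^\alpha Z_j$, with $\alpha$ odd and $Z_j$ harmonic of degree $j$, and
\begin{equation}
\Delta_x(r^\alpha Z_j)=\alpha(\alpha+2j+d-2)\,r^{\alpha-2}Z_j .
\end{equation}
For odd $\alpha$ the prefactor is nonzero as long as the total degree $\alpha+j$
is non-negative. Thus $S\ne0$ for $l\ge2$ as well, and $\Delta_xS\ne0$ when $s=0$.
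Being an odd power of $r$ times a nonzero polynomial, $S$ is not a polynomial.
Consequently $\hat S$ does not vanish identically on $|q|=1$. This proves the
assertion on the positivity of $A$.

Statement (I) now follows. Place all electrons in the given ball, and define $l$
using these configurations only. If $F$ decayed faster than every power, $X\psi$
would lie in the domain of every power of $H$. Every $u_j$ would then have finite
Coulomb energy. However, on an open set of $y$, either $u_n$ starts with a nonzero
term of degree $-1$ or $u_{n+1}$ starts with one of degree $-2$. In both cases
$\int|u|^2r^{-1}d^dx$ diverges for $d\le3$, a contradiction. For smooth $V$, a
finite spectrum in all polarizations therefore requires all third derivatives of
$V$ to vanish. The opposite implication is the generalized Kohn theorem
\cite{Kohn}.

To obtain the exact law (II), we must also control the places where three or more
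electrons, or several pairs, come together. Let $\delta=\min_{i<j}|r_i-r_j|$. We
write $u\in O_\sigma$ if, away from $\Sigma$,
\begin{equation}
|\partial^\beta u|\le C_{\beta,a}\,\delta^{\sigma-|\beta|}(1+|z|)^{-a}
\qquad\text{for all }\beta,a.
\end{equation}
Such a rapidly decreasing factor is understood in all pointwise bounds below. We
claim that $\chi=u_n$ satisfies
\begin{equation}
\chi\in O_{-1}\quad(s=-1);\qquad
\nabla\chi\in O_{-1},\ \ |\chi|\lesssim1+|\ln\delta|\quad(s=0).\label{glob}
\end{equation}
The coefficients of Eq.~(\ref{phi}) are now polynomially bounded. We apply
elliptic estimates on balls whose radius is at most a fixed negative power of
$1+|z|$. Their constants grow only polynomially, so $\phi$ and $\nabla\phi$
decrease rapidly.

The bound $|\psi|\lesssim\delta^l$ follows from a standard iteration
\cite{Caffarelli}. Let $l\ge1$, and let $\rho$ be the distance from a regular
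coincidence point. Suppose $|\phi|+\rho|\nabla\phi|\lesssim\rho^\sigma$ for a
half-integer $\sigma<l$, as is true for $\sigma=\frac12$. Then
$|\Delta\phi|\lesssim\rho^{\sigma-1}$. Subtracting the Taylor polynomial from the
Newton kernel gives $\phi=P+O(\rho^{\sigma+1})$ and
$\nabla\phi=\nabla P+O(\rho^\sigma)$, with $P$ a harmonic polynomial of degree at
most $\sigma+\frac12$. Its coefficients and the error constants are controlled by
the previous constants. Since $\phi$ vanishes to order $l$, $P$ has no terms of
lower degree. Finitely many steps give $|\phi|\lesssim\rho^l$, uniformly in the
chosen point. Regular points are dense in $\Sigma$, so
$|\psi|\lesssim\delta^l$. Interior estimates on the scale $\delta$ then give
$\psi\in O_l$.

The coefficient $LW$ in Eq.~(\ref{D4}) has the same degree as $W$, because
$\nabla f(r_i)-\nabla f(r_j)$ vanishes at $r_i=r_j$. Hence $D_4$ and $h$ lower the
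index of $O_\sigma$ by at most two. The commutator $D_5$ lowers it by at most
three. There are three cases.

For $l\ge2$ we obtain $u_4\in O_{l-2}$ and $u_j\in O_{l+7-2j}$ for $j\ge5$, which
proves Eq.~(\ref{glob}).

For $l=0$, $\psi$ is Lipschitz and $\Delta\psi\in O_{-1}$. Interior estimates for
$\psi$ minus its value at the center of the ball give $\nabla\psi\in O_0$. Hence
$u_4\in O_{-1}$.

For $l=1$ we have $\Delta\psi\in O_0$. Write $\psi$ locally as a harmonic function
plus the Newton potential of $\Delta\psi$, and split the source smoothly at
distance $\delta/4$. For $|\beta|\ge2$, the inner part contributes
$O(\delta^{2-|\beta|})$ to $\partial^\beta\psi$ and the outer part
$O(\int_{\delta/8}^1\rho^{1-|\beta|}d\rho)$. Thus
$|\nabla^2\psi|\lesssim1+|\ln\delta|$ and $\nabla^3\psi\in O_{-1}$.
Equation~(\ref{D4}) again yields Eq.~(\ref{glob}).

The relations $hu_j=u_{j+1}$ for $j<n$ contain no extra terms supported on
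$\Sigma$. Indeed, each such $u_j$ is bounded, and $|u_{j+1}|\lesssim\delta^{-1}$.
Since $\Sigma$ has codimension at least two, there are cutoffs $0\le\eta\le1$,
compactly supported away from $\Sigma$, with $\eta\to1$ and
$\int|\nabla\eta|^2(1+|z|)^{-a}dz\to0$ for large $a$. The identity
\[
\langle\eta u_j,h\,\eta u_j\rangle
=\operatorname{Re}\langle\eta^2u_j,u_{j+1}\rangle+\tfrac12\|u_j\nabla\eta\|^2
\]
shows that $u_j$ belongs to the form domain of $H$. The same cutoffs show that
smooth functions supported away from $\Sigma$ are dense in that domain. Finally
$\chi\in L^2$, except for $d=2$, $s=-1$, where $\chi\in W^{1/2}L^2$. Therefore
$h^nX\psi=\chi$ in the sense of forms. With $G=(h+\lambda)^{-1}$ and
$d\nu=\omega^{2n}d\mu$, we have for large $\lambda$
\begin{equation}
\|hG^2\chi\|^2=\int\frac{\omega^2\,d\nu(\omega)}{(\omega+\lambda)^4}.\label{St}
\end{equation}

We first evaluate the left side with $h$ and $G$ replaced by $H_0=-\frac12\Delta$
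and $G_0=(H_0+\lambda)^{-1}$. Put $\epsilon=\lambda^{-1/2}$. The operator
$\lambda^2G_0^2$ is convolution with a Bessel kernel $K_\epsilon$, which decays
exponentially on the scale $\epsilon$. Write $\Delta(K_\epsilon*\chi)$ as
$\Delta K_\epsilon*\chi$ for $s=-1$, and as $\nabla K_\epsilon*\nabla\chi$ for
$s=0$. In either case the kernel acts on a function in $O_{-1}$.

When the modulus of the kernel is integrated over all coordinates except one pair
separation, the result is at most as singular as the $d$-dimensional Green
function. It is thus integrable against $|x-x'|^{-1}$, uniformly in $x'$, and
scaling gives $|\Delta(K_\epsilon*\chi)|\lesssim\epsilon^{s-2}$. For
$\delta>\epsilon$ we split the convolution smoothly at distance $\delta/4$. In the
inner part we move the derivatives off the kernel and obtain $O(\delta^{s-2})$.
The outer part gains any power of $\epsilon/\delta$. Altogether,
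\begin{equation}
|H_0G_0^2\chi|\lesssim\epsilon^4(\delta+\epsilon)^{s-2}.\label{dom}
\end{equation}
At regular $y$, the local expansion of $\chi$ and the same kernel bounds give
\begin{equation}
\epsilon^{-2-s}(H_0G_0^2\chi)(\epsilon x,y)\longrightarrow
-\Delta_x(1-\Delta_x)^{-2}S(x;y).\label{pt}
\end{equation}

Divide configuration space into $N(N-1)/2$ equivalent regions, according to which
pair is closest. In the region of the pair $(1,2)$, Eq.~(\ref{dom}) bounds the
square of the left side of Eq.~(\ref{pt}) by a constant times
$(1+|x|)^{2s-4}(1+|y|)^{-a}$. This is integrable, so multiple coincidences do not
contribute to the limit. Dominated convergence, Plancherel's theorem and the
homogeneity of $\hat S$ (degree $-s-d$) yield
\begin{equation}
\|H_0G_0^2\chi\|^2=\int_0^\infty\frac{\omega^2\,d\nu_0}{(\omega+\lambda)^4}
+o(\lambda^{-2-s-d/2}),\qquad
d\nu_0=\frac{pA}{2}\,\omega^{-1-s-d/2}\,d\omega,\label{free}
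\end{equation}
with $A$ as in Eq.~(\ref{amp}).

It remains to show that $U=h-H_0$ does not alter this result. With $v_1=G_0\chi$
and $v_2=\lambda G_0^2\chi$, the resolvent identity reads
\begin{equation}
hG^2\chi-H_0G_0^2\chi=-(1-\lambda G)\,GUv_1+GUv_2 .\label{res}
\end{equation}
Integrating $\nabla\cdot(x/r)=(d-1)/r$ against $|v|^2$ gives
\begin{equation}
\|W^{1/2}v\|^2\lesssim\|v\|\,\big\|\nabla|v|\big\| .\label{Wb}
\end{equation}
By the diamagnetic inequality, $GW^{1/2}$ and $G_0W^{1/2}$ therefore have norm
$O(\lambda^{-3/4})$, and $\nabla G_0W^{1/2}$ has norm $O(\lambda^{-1/4})$.
Functions in $O_{-1}$ lie in $L^2$ for $d=3$ and in $W^{1/2}L^2$ for $d=2$. Set
$\kappa=0$ and $\kappa=\frac14$, respectively. Then Eq.~(\ref{glob}) implies, for
$v=v_1,v_2$,
\[
\|v\|\lesssim\lambda^{-1-s\kappa},\qquad
\|\nabla v\|\lesssim\lambda^{\kappa-1-s/2}.
\]
These bounds also hold with polynomial weights, since conjugating $H_0$ by such a
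weight adds only a first-order operator with bounded coefficients.

The operator $U-W$ is of first order with polynomially bounded coefficients, so it
contributes $O(\lambda^{\kappa-2-s/2})$ to Eq.~(\ref{res}). For $d=3$, Hardy's
inequality gives the same bound for $W$. For $d=2$, Eq.~(\ref{Wb}) gives
$\|GWv\|\lesssim\lambda^{-3/4}\|v\|^{1/2}\|\nabla v\|^{1/2}$, which is
$O(\lambda^{-5/4})$ for $s=-1$ and $O(\lambda^{-13/8})$ for $s=0$. All these terms
are $o(\lambda^{-1-s/2-d/4})$. Hence Eqs.~(\ref{St}) and (\ref{free}) agree to
leading order.

Karamata's Tauberian theorem for Stieltjes transforms \cite{BGT} states that, for
a positive measure $\tau$ and $0<\sigma<4$, the limit of
$\lambda^\sigma\int_0^\infty(\omega+\lambda)^{-4}d\tau$ exists if and only if that
of $\omega^{\sigma-4}\tau([0,\omega])$ does. Their ratio depends only on $\sigma$.
We apply it to $d\tau=\omega^2d\nu$ with $\sigma=2+s+d/2$. The bounded range
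$\omega<0$ contributes only $O(\lambda^{-4})$. It follows that
$\int_0^\omega\omega'^2d\nu$ and $\int_0^\omega\omega'^2d\nu_0$ agree to leading
order. An integration by parts in
$F=2\int_{\omega'>\omega}\omega'^{\,1-2n}d\nu$, together with $2n+s=l+7$, gives
Eq.~(\ref{law}). This completes the proof of (II).

For $l=0$, the Fourier transform of Eq.~(\ref{S01}) on $|q|=1$ is
\[
\hat S=[(d+1)\,q\cdot Mq-t]\,\hat w\,Y,
\]
with $\hat w=2\pi g$ for $d=2$ and $4\pi g$ for $d=3$. The angular averages of
$q\cdot Mq$ and its square are $t/d$ and $(t^2+2\tr M^2)/[d(d+2)]$. Inserting them
gives Eqs.~(\ref{d2}) and (\ref{d3}).

These formulas can be compared with the homogeneous electron gas. For a
longitudinal distortion, $M=e\otimes e$, and a transverse one,
$M=\frac12(e\otimes e'+e'\otimes e)$ with $e'\perp e$, the bracket in
Eq.~(\ref{d2}) equals 11 and 9. That in Eq.~(\ref{d3}) equals 23 and 16. The same
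ratios occur in the second-order results of Refs.~\cite{Glick,Holas,Nifosi}. In a
dot they are thus exact at any coupling, and all higher-order and magnetic-field
effects are contained in $C(R)$.

The tail is entirely an effect of the interaction. For $N=1$, or for $g=0$, the
assumptions of (II) make $\psi$ a Schwartz function, and $F$ decays faster than
every power. If $A>0$, on the other hand, every window $[\omega,\theta\omega]$ with
fixed $\theta>1$ contains absorption once $\omega$ is large. The two-electron
ground state at $B=0$ is strictly positive and has $l=0$. Dot ``Hydrogen'' and dot
``Helium'', which showed the same two lines in Ref.~\cite{Fricke}, therefore have
qualitatively different spectra in every non-parabolic potential of this class.
The exponent is also sensitive to spin. A fully polarized state has $l\ge1$, so a
transition to it from an $l=0$ state raises $p$ in a planar dot from 7 to at
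least 8.

The amplitude carries the shell structure. Let $V\to\infty$ at large distance, let
$M\not\equiv0$, and let the occupied orbital levels be non-degenerate. As $g\to0$,
the ground state converges in $L^2$ to a Slater determinant. The decay estimates
\cite{Agmon} and the Lipschitz bound from Eq.~(\ref{phi}) are uniform in $g$.
Hence $C$ converges, with a uniform rapidly decreasing bound, to the product
$n_\uparrow n_\downarrow$ of the spin densities. Each added electron increases
this product on a dense set. For any fixed largest $N$ and small enough $g$, the
amplitudes are therefore strictly ordered, $0=A_1<A_2<\dots<A_N$.

As an example, take $d=2$ and $V=\frac12\omega_0^2R^2+\gamma R^4$ with small
$\gamma>0$. The bracket in Eq.~(\ref{d2}) is
$256\gamma^2(17R_\parallel^2+9R_\perp^2)$, where the components refer to $e$. Fill
the $s$-shell, and put $k_\uparrow$ and $k_\downarrow$ electrons into $p$-orbitals
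of definite angular momentum. In oscillator units the orbital densities are
$e^{-R^2}/\pi$ and $R^2e^{-R^2}/\pi$. To leading order in $g$ and $\gamma$,
\begin{equation}
A=\frac{208}{7}\,g^2\gamma^2
\Big(1+k_\uparrow+k_\downarrow+\tfrac32k_\uparrow k_\downarrow\Big).\label{shell}
\end{equation}
For $N=1,\dots,6$, with Hund's triplet at $N=4$, the amplitudes are in the ratio
$0:1:2:3:7:11$. For the four-electron singlet with one doubly occupied
$p$-orbital, the 3 is replaced by $9/2$.

The tail is weak. We take $\hbar\omega_0\approx50$ meV and $g/\ell\approx23$ meV
from Ref.~\cite{Fricke}, where $\ell$ is the oscillator length, and assume
$\gamma\ell^4=1$ meV for illustration. Equation~(\ref{shell}) then gives
$F\approx2.5\times10^{-3}(\omega_0/\omega)^7$ for $N=2$, so there is no conflict
with the observation of only two lines. We have not determined the frequency at
which the asymptotic law sets in, nor the positions of the individual lines. In
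InAs dots the band offset and band non-parabolicity leave little room for
$\omega\gg\omega_0$. Smooth gate-defined dots with meV confinement offer a much
wider range.

To summarize, we have shown that among smooth potentials the parabola is the only
one in which two or more Coulomb-interacting electrons have a finite dipole
spectrum. The interaction-induced absorption, seen in InAs dots from the third
electron on, is present from the second electron on in every smooth non-parabolic
dot. At high frequency it obeys an exact power law, whose exponent measures how
the electrons avoid each other and whose amplitude measures how often they meet.

\end{document}
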